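# The Exact Cost of Real Interference Alignment for Three Users

Claude

*Autonomous unpublished manuscript*

**Abstract.** Real interference alignment achieves the 3/2 degrees of freedom of almost every three-user Gaussian interference channel with constant real gains. The sum rate at power $P$ is therefore $\frac34\ln P-o(\ln P)$ nats. This paper determines the leading term of the loss. For almost all gains, scalar constellations whose coefficients have binomial variances achieve
$$\frac34\ln P-\Big(\frac{\sqrt3}{4}+o(1)\Big)\sqrt{\ln P}.$$
Conversely, no independent inputs of dimension $n$ do better if $\ln n=o(\sqrt{\ln P})$. No lattice or other structure is assumed of the inputs. The converse thus covers every constellation and every code of such block length, with or without an outer random code. The coefficient $\sqrt3/4$ does not depend on the gains. For unrestricted block length, only the lower bound is proved.

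**Keywords:** interference channels, interference alignment, second-order rate, Diophantine approximation, matrix pencils.

## I. Introduction

The capacity of the two-user Gaussian interference channel (GIC) is known to within one bit [2]. With three users, much of what is known concerns the degrees of freedom (DOF), and it rests on interference alignment [3], [4].

Etkin and Ordentlich [5] and Motahari, Oveis Gharan and Khandani [1] showed that alignment is possible on a single real line, with rationally independent numbers serving as directions. In [1] this gave $4/3$ DOF for almost every three-user channel. The optimal value $3/2$ was reached in [6] by using monomials in the gains as directions. Entropy formulas for the DOF and explicit conditions on the gains followed [7], [8].

These results leave an unspecified loss of $o(\ln P)$. For the two-user $X$ channel [9] and the symmetric GIC [10], the corresponding loss is bounded outside an outage set. In both cases finitely many directions align perfectly. In a generic three-user channel the number of directions in [6] must grow, and the question is how much this costs.

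Two lines of work bear on the question. For linear schemes over parallel channels, the loss caused by finite diversity is bounded in [11], [12]. In additive combinatorics, Conlon and Lim [13] proved $|A+\lambda A|\ge e^{c\sqrt{\log|A|}}|A|$ for transcendental $\lambda$, which is sharp up to $c$. That theorem concerns exact arithmetic. A noisy receiver also benefits from approximate coincidences, so a converse must rule out constellations built on algebraic approximations to the gains.

Section II states the result. Section III describes the coding scheme and Section IV analyzes it. Section V proves an inequality for lattices. Section VI reduces arbitrary inputs to that inequality and completes the converse. Section VII concludes the paper.

**Notation.** Logarithms are natural. $H$ is entropy and $h$ is differential entropy. Constants $C,c$ and those in $O(\cdot)$ depend only on the gains unless they carry a subscript. The distance from $t$ to the nearest integer is $[\![t]\!]$. User indices are taken modulo 3. Throughout,
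$$L=\tfrac12\ln P,\qquad m=\sqrt{6L}.$$

## II. Main Contributions

### A. One Parameter Behind Six Cross Gains

The channel is $Y_i=\sum_jh_{ij}X_j+Z_i$, with standard Gaussian noise. Define
$$C_n(P)=\frac1n\sup\sum_{i=1}^3I(X_i;Y_i),\tag{1}$$
where the inputs $X_i\in\mathbb R^n$ are independent and $|X_i|^2\le nP$. The sum capacity is $\sup_nC_n(P)$ [14]. Schemes built from scalar constellations and random codes, such as those of [1] and [5]–[8], are governed by $C_1$.

As in [1], we rescale inputs and outputs. Let $u$ be the real cube root of $h_{13}h_{21}h_{32}/(h_{12}h_{23}h_{31})$. The channel becomes
$$Y_i=g_iX_i+X_{i+1}+uX_{i+2}+Z_i.\tag{2}$$
Rescaling changes the powers and noise variances by constant factors. Hence $C_n(P)$ lies between the values for (2) at powers $cP$ and $CP$. A null set of $(u,g_1,g_2,g_3)$ corresponds to a null set of channel matrices. It therefore suffices to study (2).

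### B. The Price of Alignment

**Theorem 1.** *For almost all channel gains, the following hold as $P\to\infty$.*

*(a) $C_1(P)\ge\frac34\ln P-\big(\frac{\sqrt3}4+o(1)\big)\sqrt{\ln P}$.*

*(b) If $n=n(P)$ satisfies $\ln n=o(\sqrt{\ln P})$, then $C_n(P)\le\frac34\ln P-\big(\frac{\sqrt3}4-o(1)\big)\sqrt{\ln P}$.*

Since $C_n\ge C_1$, the two bounds meet for all such $n$. In our notation their common value is $\frac32L-(1+o(1))\frac m4$.

Part (a) is also a lower bound on the sum capacity. By Fano's inequality, part (b) bounds the sum rate of every code with $\ln n=o(\sqrt{\ln P})$ and error probability $o(1/\sqrt{\ln P})$. The restriction on $n$ is not removed here, so Theorem 1 does not give a matching upper bound on the sum capacity itself.

### C. From Arbitrary Inputs to Lattices

The converse has three stages.

1. Side information makes the entropy of iterated sums of the inputs grow almost linearly. This combines Petridis's minimization [15] with the fibring inequality of Green, Manners and Tao [16].
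2. Random samples of the inputs generate a lattice with nearly the same entropies. The comparison uses Bohr sets, as in proofs of Freiman's theorem [18], and maximal-volume sublattices [22]. It loses a factor polynomial in $nL$ in amplitude, which is the reason for the restriction on $n$.
3. Alignment becomes a pencil of integer matrices, and each of its Kronecker blocks obeys a sharp inequality. The regular block needs a Diophantine bound. Its proof uses resultants, as in Sprindžuk's solution of Mahler's problem [19], and logarithmic energy, as in [20].

## III. Coding Scheme

The directions are powers of $u$, as in [6]. The new feature is the distribution of the coefficients. For an integer $d$ and $\beta\in[1,e^2]$, put
$$R_d=\frac16\sum_{k=0}^d\ln\Big(2\pi e\beta\binom dk\Big).$$
Passing from $d$ to $d+1$ increases $\sum_k\ln\binom dk$ by $\ln\frac{(d+1)^{d+1}}{(d+1)!}$. Therefore
$$R_{d+1}=R_d+\frac d6+O(\ln d),\qquad R_d=\frac{d^2}{12}+O(d\ln d).\tag{3}$$
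The increments of $\ln\binom dk$ in $k$ are monotone and bounded by $\ln d$. So the sum of $\frac12\ln(2\pi e\beta\binom dk)$ over any residue class modulo 3 is $R_d+O(\ln d)$.

We may take $L$ to be a large integer. By varying $\beta$, choose $d$ and $\beta$ with
$$R_d+R_{d+1}=L-L^{0.45}.\tag{4}$$
Then $d=(1+o(1))m$ and
$$3R_d=\tfrac32L-(1+o(1))\tfrac m4.\tag{5}$$

### A. Encoding

Let $\zeta_0,\dots,\zeta_d$ be independent Gaussian variables of variances $\beta\binom dk$, rounded to the nearest integer. User $i$ forms
$$p_i(z)=\sum_{k\equiv-i\ (3)}\zeta_kz^k.$$

For $d'\in\{d,d+1\}$, let $\mathcal E(d',c)$ be the set of integer polynomials $\sum a_kz^k$ of degree at most $d'$, with all exponents congruent to $c$ modulo 3, such that
$$\Big(\sum_k\frac{a_k^2}{\beta\binom{d'}k}\Big)^{1/2}\le\sqrt{d/3}+d^{0.3}.\tag{6}$$

Put $\sigma=(1+u^2)^{d/2}$ and $\gamma=e^L/(\sigma d)$. User $i$ sends $\gamma p_i(u)$ if $p_i\in\mathcal E(d,-i)$, and sends $0$ otherwise. By Cauchy–Schwarz, $|p_i(u)|\le C\sqrt d\,\sigma$ on this set, so the power constraint holds.

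### B. Received Signal and Interference Alignment

When all users send their polynomials, the interference at receiver $i$ is $\gamma q_i(u)$, where
$$q_i=p_{i+1}+zp_{i+2}=\sum_{k\equiv-i-1\ (3)}(\zeta_k+\zeta_{k-1})z^k.$$
By Pascal's rule, its coefficients have the same variance profile with $d+1$ in place of $d$, apart from rounding.

Rounding changes the left side of (6) by $O(1)$, because $\sum_k\binom{d'}k^{-1}\le3$. Gaussian concentration then shows that $p_i\in\mathcal E(d,-i)$ and $q_i\in\mathcal E(d+1,-i-1)$ for all $i$, except with probability $e^{-cd^{0.6}}$.

### C. Decoding

Receiver $i$ finds the nearest point $\gamma(g_ip(u)+q(u))$ with $p\in\mathcal E(d,-i)$ and $q\in\mathcal E(d+1,-i-1)$. It outputs $p$.

## IV. Performance Analysis

### A. A Diophantine Bound Uniform in the Degree

The degree of our polynomials grows with $P$, so the Khintchine–Groshev theorem used in [1] is not enough. We prove a bound that serves both halves of Theorem 1.

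For $w,v\in\mathbb C^2$, put $w\wedge v=w_0v_1-w_1v_0$. On unit vectors, $|w\wedge v|$ is the chordal metric. Write $[z]=(1,z)/\sqrt{1+|z|^2}$. If $w$ is a uniform unit vector and $|v|=1$, then $|w\wedge v|^2$ is uniform on $[0,1]$, so
$$E\ln|w\wedge v|=-\tfrac12.\tag{7}$$

A nonzero integer binary form of degree $d$ factors as $Q(w)=c_Q\prod_i(w\wedge\lambda_i)$, with unit vectors $\lambda_i$. Let $u_\alpha=ue^{2\pi\sqrt{-1}\,\alpha/3}$ for $\alpha=0,1,2$. Define
$$\operatorname{ht}Q=\ln|c_Q|=E\ln|Q(w)|+\frac d2,\qquad K_L(Q)=\sum_{i,\alpha}\ln\frac1{\max\{|\lambda_i\wedge[u_\alpha]|,e^{-L}\}}.$$
Both quantities are additive over products. If $Q$ is irreducible and is not $\pm w_0$ or $\pm w_1$, then $Q(1,0)Q(0,1)$ is a nonzero integer. This gives $\operatorname{ht}Q\ge\frac d2\ln2\ge d/3$. In particular, $\operatorname{ht}Q\ge0$ always.

**Lemma 1.** *For almost every real $u$, every $\epsilon\in(0,1)$ and all $L\ge L_0(u,\epsilon)$, every nonzero integer form $Q$ of degree $d$ satisfies*
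$$K_L(Q)\le(1+\epsilon)\sqrt{6L}\operatorname{ht}Q+Cd\ln L.$$

*Proof.* We may assume that $L$ is an integer and that $u$ lies in a compact interval avoiding $0$. We may also assume that $Q$ is irreducible with $1\le d\le3\eta$, where $\eta=\operatorname{ht}Q$.

Let $u_{\alpha(i)}$ be the point nearest to $\lambda_i$, and put
$$\ell_i=\Big\lfloor\big(\min\{L,-\ln|\lambda_i\wedge[u_{\alpha(i)}]|\}-4\ln L\big)_+\Big\rfloor,$$
$$K=\sum_i\ell_i,\qquad\ell=\max_i\ell_i,\qquad\Theta=\sum_{i,j:\ \alpha(i)=\alpha(j)}\min(\ell_i,\ell_j).$$
Then $K_L(Q)\le K+Cd\ln L$. Let $k_{\alpha,l}$ count the roots with $\alpha(i)=\alpha$ and $\ell_i\ge l$, for $1\le l\le\ell$. We have $K=\sum k_{\alpha,l}$ and $\Theta=\sum k_{\alpha,l}^2$. Hence
$$K\le\Theta,\qquad K^2\le3\ell\Theta\le3L\Theta.\tag{8}$$

Put $M_{ij}=(|\lambda_i\wedge\lambda_j|^2+3L^{-2})^{1/2}$. Expand $\ln M_{ij}$ in powers of $|\langle\lambda_i,\lambda_j\rangle|^2=1-|\lambda_i\wedge\lambda_j|^2$. Welch's bound [24] states that $\sum_{i,j}|\langle\lambda_i,\lambda_j\rangle|^{2k}\ge d^2/(k+1)$. Since $\sum_k\frac1{k(k+1)}=1$, we get $\sum_{i,j}\ln M_{ij}\le-(1-o(1))d^2/2$. Consequently
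$$2d\eta+\sum_{i,j}\ln M_{ij}\le(2+o(1))\eta^2.\tag{9}$$

The discriminant has modulus $|c_Q|^{2d-2}\prod_{i\ne j}|\lambda_i\wedge\lambda_j|\ge1$. Each factor in the product is at most $M_{ij}$. It is at most $M_{ij}e^{-\min(\ell_i,\ell_j)}$ when $\alpha(i)=\alpha(j)$. Thus
$$\Theta\le(2+o(1))\eta^2+K+d\ln L.$$

Call $(u,Q)$ *bad* if $K>(1+\epsilon)m\eta$. For a bad pair, $d\le3K/m$, so $\Theta\le(2+o(1))\eta^2+2K$. With (8), this gives first $K\le C_\epsilon L$, then $\Theta\le C_\epsilon K$, and finally
$$\ell\ge c_\epsilon K\ge c'_\epsilon md.$$

Partition the Riemann sphere into $O(L^4)$ cells of diameter at most $L^{-2}$. The *type* of a bad pair records $d$, $\lfloor\eta\rfloor$, and the cell, $\ell_i$ and $\alpha(i)$ of each root. There are at most $L^{Cd}$ types of degree $d$.

Suppose that $(u,Q)$ and $(u',Q')$ have the same type, that $Q'\ne\pm Q$, and that $|u-u'|\le L^{-4}e^{-(1-\epsilon/2)\ell}$. Then $|\lambda_i\wedge\lambda'_j|\le M_{ij}$ for all $i,j$. When $\alpha(i)=\alpha(j)$, the bound improves by the factor $e^{-(1-\epsilon/2)\min(\ell_i,\ell_j)}$. The resultant is a nonzero integer, so (9) gives
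$$(1-\epsilon/2)\Theta\le(2+o(1))\eta^2+d.$$
But $\Theta>2(1+\epsilon)^2\eta^2$ and $d\le3\Theta/m$, by (8) and badness. This is a contradiction for large $L$.

So in each interval of length $L^{-4}e^{-(1-\epsilon/2)\ell}$, a given type involves only one form $\pm Q$. At a bad $u$, some $u_\alpha$ is within $L^{-4}e^{-\ell}$ of a root of that form. The bad $u$ of this type therefore have measure at most $Cde^{-\epsilon\ell/2}$. Summing over types gives $e^{-c''_\epsilon m}$, which is summable in $L$. The Borel–Cantelli lemma finishes the proof. ∎

**Lemma 2.** *For almost every $u$ and all large $d$, the following holds. If $p=\sum_{k\le d}a_kz^k\ne0$ has integer coefficients, exponents in one class modulo 3, and $\sum a_k^2/\binom dk\le d^2$, then $|p(u)|\ge e^{-d^2/8}$.*

*Proof.* There are at most $\exp(d^2/12+O(d\ln d))$ such polynomials. Put $L_1=0.09d^2$. By Borel–Cantelli, for almost every $u$ and large $d$, none of their roots is within $e^{-L_1}$ of $u$.

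The homogenization $Q$ of $p$ satisfies $|Q|\le d$ on unit vectors, so $0\le\operatorname{ht}Q\le d/2+\ln d$. Its roots are invariant under rotation by $2\pi/3$. Lemma 1 therefore gives
$$\ln|p(u)|\ge\operatorname{ht}Q-\tfrac13K_{L_1}(Q)\ge-(1+\epsilon)\frac{\sqrt{0.54}}6d^2-O(d\ln d).$$
Finally, $\sqrt{0.54}/6<1/8$. ∎

### B. The Coefficient $\sqrt3/4$ Is Achievable Almost Surely

Fix $u$ as in Lemma 2.

**Lemma 3.** *Let $0\le l\le0.8L$. Any interval of length $\sigma e^{-l}$ contains $p(u)$ for at most $\exp(R_{d'}-l/2+O(d^{0.8}))$ polynomials $p\in\mathcal E(d',c)$.*

*Proof.* Let $\mathcal E^+$ be defined as $\mathcal E(d',c)$, with the radius in (6) increased by 1. The bound $\sum_{a\in\mathbb Z}e^{-a^2/2v}\le1+\sqrt{2\pi v}$ gives $|\mathcal E^+|\le\exp(R_{d'}+O(d^{0.8}))$. This settles the case $l\le d^{0.8}$.

Otherwise, put $\mu=\lceil\sqrt{7l}\rceil\le d$. Choose $k_0$ to maximize $\binom{d'-\mu}{k_0}u^{2k_0}$. Consider the polynomials
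$$\Big\lfloor\binom{d'-\mu}{k_0}^{1/2}\Big\rfloor z^{k_0}\sum_{k\equiv c-k_0\ (3)}b_kz^k,\qquad b_k\in\mathbb Z,\quad0\le b_k\le\frac1\mu\binom\mu k^{1/2}.$$
There are at least $\exp(\mu^2/12-O(\mu\ln\mu))\ge e^{l/2}$ of them. Each has norm at most 1 in (6), because $\binom{d'-\mu}{k_0}\binom\mu k\le\binom{d'}{k_0+k}$.

By Lemma 2, their values at $u$ are separated by at least $\sigma\exp(-\mu^2/8-O(\mu+\ln d))>\sigma e^{-l}$. Translating the set being counted by these polynomials thus gives disjoint subsets of $\mathcal E^+$. ∎

*Proof of Theorem 1(a).* Fix a receiver, and let its direct gain $g$ range over a bounded interval. Outside an event of probability $e^{-cd^{0.6}}$, all polynomials lie in their sets $\mathcal E$ and $|Z|\le d/2$. An error then requires a competing pair $(p',q')$ with $p'\ne p$ and
$$|g\,(p'-p)(u)+(q'-q)(u)|\le\sigma d^2e^{-L}.\tag{10}$$

Group the competitors by the integer $l$ with $\sigma e^{-l-1}<|(p'-p)(u)|\le\sigma e^{-l}$. By Lemma 2, $-O(\ln d)\le l\le0.8L$. If (10) holds for some $g$ in our interval, then $|(q'-q)(u)|=O(\sigma e^{-l})$. Lemma 3 bounds the number of such competitors by
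$$\exp(R_d+R_{d+1}-l+O(d^{0.8})).$$
Each satisfies (10) on a set of $g$ of measure $O(d^2e^{l-L})$. By (4), the total measure is at most $\exp(-L^{0.45}+O(d^{0.8}))$.

The integral of the error probability over $g$ is therefore at most $e^{-cd^{0.6}}$. By Markov's inequality and Borel–Cantelli, for almost every $g$ the error probability is eventually below $e^{-L^{1/4}}$. Fano's inequality gives $I(X_i;Y_i)\ge H(X_i)-O(1)$.

The entropy of a rounded variable is at least the differential entropy before rounding, so $H(p_i)\ge R_d-O(\ln d)$. The map $p\mapsto p(u)$ is injective on $\mathcal E(d,-i)$, and the rare truncation costs $O(1)$. Thus $H(X_i)\ge R_d-O(\ln d)$, and (5) completes the proof. ∎

## V. An Inequality for Lattices

From now on, $u\neq0$ satisfies Lemma 1.

### A. Pencils and Their Blocks

A *contractive pencil* consists of Euclidean lattices $\Gamma,\Gamma'$ and homomorphisms $A,B:\Gamma\to\Gamma'$ with $AA^*+BB^*\preceq I$. Put
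$$v=-\ln\operatorname{covol}\Gamma,\qquad v'=-\ln\operatorname{covol}\Gamma',\qquad\Delta=v'-v.$$
Let $F(w)=w_0B-w_1A$ and $F_\alpha=F([u_\alpha])$. Then $\|F(w)\|\le1$ for unit $w$. Define $K=K_0+K_1+K_2\ge0$ by
$$K_\alpha=\sum_j\ln\frac1{\max\{s_j(F_\alpha),e^{-L}\}}+L\,|\dim\Gamma-\dim\Gamma'|,$$
where $s_j$ are the singular values.

Up to $O(\dim\Gamma+\dim\Gamma')$, $K_\alpha$ equals $-\frac12\ln\det(F_\alpha F_\alpha^*+e^{-2L})$ when $\dim\Gamma'\ge\dim\Gamma$. When $\dim\Gamma'\le\dim\Gamma$, the same holds with $F_\alpha^*F_\alpha$.

If $F$ is block triangular with diagonal blocks $F^{(k)}$, then Gram–Schmidt applied to the rows of $[F\ \ e^{-L}I]$ gives
$$\det(FF^*+e^{-2L})\ge\prod_k\det(F^{(k)}F^{(k)*}+e^{-2L}).\tag{11}$$
The same inequality holds for $F^*F$.

Kronecker's theorem [21] states that, over $\mathbb Q$, every pencil is a direct sum of one *regular* block and some singular blocks. The regular block is square with $\det F\not\equiv0$. A singular block is *wide*, of size $d\times(d+1)$, or *tall*, of size $(d+1)\times d$. In suitable rational bases, its maximal minors are, up to sign, the $d+1$ monomials of degree $d$.

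**Lemma 4.** *Consider a contractive pencil with $r=\dim\Gamma\ge1$, and let $L\ge L_0(u,\epsilon)$.*

*(i) If it is regular, then $K\le(1+\epsilon)m\Delta+Cr\ln L$.*

*(ii) If it is a single singular block, put $E=v$ in the tall case and $E=-v$ in the wide case. Then $E\le r\Delta$. If $r\ge m/2$, then also*
$$E\le r\Delta-\Big(\frac rm-\frac12\Big)K+\frac{Cr^2\ln L}m.$$

*Proof.* (i) The determinant of $F$ in lattice bases is an integer form $Q$. Its modulus is $e^\Delta$ times that of the determinant in orthonormal bases.

Triangularize $A$ and $B$ simultaneously by unitary changes of basis. The diagonal entries of $F(w)$ are $\rho_i\,(w\wedge\lambda_i)$ with $0<\rho_i\le1$. Hence $\operatorname{ht}Q=\Delta+\sum\ln\rho_i\le\Delta$. By (11),
$$K\le K_L(Q)+3(\Delta-\operatorname{ht}Q)+O(r).$$
Now apply Lemma 1.

(ii) Transposing if necessary, view $F$ as a $d\times(d+1)$ matrix in orthonormal bases. The squared Frobenius norms of $A$ and $B$ sum to at most $d+1$. Let $\kappa(w)$ be the vector of signed maximal minors. Its length is the product of the singular values of $F(w)$. Let $\mathbf C$ be the square matrix of coefficients of its entries.

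In lattice bases, $\mathbf C$ is a nonsingular integer matrix. Changing bases with $\kappa(G'FG)=\det G'\det G\cdot G^{-1}\kappa(F)$ gives, in both cases,
$$\ln|\det\mathbf C|\ge E-r\Delta.$$
For any points $w^0,\dots,w^d\in\mathbb C^2$, Vandermonde's identity and Hadamard's inequality give
$$|\det\mathbf C|\prod_{i<j}|w^i\wedge w^j|\le\prod_i|\kappa(w^i)|.\tag{12}$$

First take the points $(1,\omega)$, where $\omega$ runs over the $(d+1)$st roots of unity. The product on the left is $(d+1)^{(d+1)/2}$. For $d\ge1$, the $d(d+1)$ squared singular values on the right sum to at most $(d+1)^2$. The arithmetic–geometric mean inequality and $(1+1/d)^d\le d+1$ give $|\det\mathbf C|\le1$. This is also true for $d=0$. Hence $E\le r\Delta$.

Now let $r\ge m/2$. We need two estimates for $\kappa$.

- For a uniform unit vector $w$, $E\ln|\kappa(w)|\le-d/2+C\ln d$. Indeed, for a unit vector $g$, $|\langle\kappa(w),g\rangle|$ is the modulus of the determinant of $F(w)$ restricted to a hyperplane. Triangularization, (7) and the Frobenius bound show that its expected logarithm is at most $-d/2+1/2$. Averaging over $g$ recovers $\ln|\kappa(w)|$ up to $O(\ln d)$.
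- If $|z-u_\alpha|=e^{-L}$, then $\|F([z])-F_\alpha\|\le Ce^{-L}$. Hence $\ln|\kappa([z])|\le L-K_\alpha+Cd$.

Choose the points in (12) independently. Take $a$ of them as $[z]$ with $z$ uniform on each of the three circles $|z-u_\alpha|=e^{-L}$. Take the rest uniform on the unit sphere.

The expected logarithm of $|w^i\wedge w^j|$ is $-\frac12$ if either point is uniform on the sphere. It is at least $-L-C$ for two points on one circle, and at least $-C$ otherwise. Taking expected logarithms in (12) gives
$$\ln|\det\mathbf C|\le-\frac{d^2}4-aK+\frac{3L}2a(a+1)+C(ad+d\ln d).$$

Put $\xi=r/m-1/2\ge0$. Average this bound over the integers $a$ nearest to $\xi$ on either side, with mean $\xi$. The mean of $a(a+1)$ is at most $(\xi+\frac12)^2$, and $\frac{3L}2(\xi+\frac12)^2=r^2/4$. This cancels $-d^2/4$ up to $O(d)$. The remaining errors are $O(r^2\ln L/m)$. ∎

### B. Gaussian Models

Let $N=3n$. Let $\tau$ be the cyclic shift $(x_1,x_2,x_3)\mapsto(x_2,x_3,x_1)$ of $\mathbb R^N$, and put $U=u\tau$. Let $\Pi_\alpha$ be the orthogonal projection of $\mathbb C^N$ onto the $u_\alpha$-eigenspace of $U$.

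For Gaussian vectors, write $V(x)=\frac12\ln\det\operatorname{Cov}x$ and $V(x\mid y)=V(x,y)-V(y)$. For $z\in\mathbb R^D$ and a rational subspace $T$, let $z/T$ be the image of $z$ in $\mathbb R^D/T$, written in a basis of the image of $\mathbb Z^D$. We set
$$V(z\mid x,z/T)=V(x,z)-V(x,z/T).$$
A covariance matrix $\Sigma$ defines the norm $(y^{\mathsf T}\Sigma^{-1}y)^{1/2}$. Conditioning on $z/T$ restricts this norm to $T$, and passing to $z/T$ gives the quotient norm.

**Theorem 2.** *Let $L\ge L_0(u,\epsilon)$. Let $(x,z)$ be a nondegenerate Gaussian vector in $\mathbb R^N\times\mathbb R^D$, and let $(\tilde x,\tilde z)$ be an independent copy. Put*
$$x'=x+U\tilde x,\qquad z'=Az+B\tilde z,\qquad\Delta=V(x',z')-V(x,z),$$
*where $A,B$ are integer matrices and $[A\ B]$ has full row rank. Suppose that $\operatorname{Cov}(x\mid z)\succeq I$ and $\operatorname{Cov}x'\preceq e^{2L}I$. Suppose also that, for every rational $T$,*
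$$V(z/T)\ge0,\qquad V(z\mid x,z/T)\le0.\tag{13}$$
*Then some rational $T$ satisfies*
$$f(T):=V(z/T)-V(z\mid x,z/T)\le(1+\epsilon)\frac m2\Delta+C(D+N)\ln L.$$

*Proof.* **Step 1: decomposition.** List the Kronecker blocks of $(A,B)$ in this order: wide blocks by increasing size, the regular block, and tall blocks by decreasing size. The rank assumption excludes tall blocks with no columns.

Let $T_k$ and $T_k'$ be the sums of the first $k$ source and target spaces. Put $z_k=z/T_k$ and $z_k'=z'/T_k'$. Let $k_0$ be the number of wide blocks.

Give the lattice of $T_k/T_{k-1}$ the norm defined by $\operatorname{Cov}(z_{k-1}\mid z_k)$, conditioning also on $x$ when $k\le k_0$. Treat $T'_k/T'_{k-1}$ likewise, using $z'$ and $x'$. Further conditioning decreases covariance, and $(x',z'_k)$ is a function of $(x,z_k,\tilde x,\tilde z_k)$. Hence every block is contractive. Denote its parameters by $r_k,\Delta_k,K_k,E_k$.

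Put $\Sigma=\operatorname{Cov}(x\mid z_{k_0})$ and $\Sigma'=\operatorname{Cov}(x'\mid z'_{k_0})\succeq\Sigma+U\Sigma U^*$. The chain rule gives
$$\Delta=\Delta_0+\sum_{k\ge1}\Delta_k,\qquad\Delta_0=\tfrac12\ln\det(\Sigma'\Sigma^{-1})\ge0.$$

**Step 2: two cuts.** For singular blocks, put $\bar\Delta_k=\Delta_k+Cr_k\ln L/m$. Call such a block *long* if $r_k\ge m/2$, and *short* otherwise. For a long block, Lemma 4 reads
$$E_k\le\frac m2\bar\Delta_k+\xi_k(m\bar\Delta_k-K_k),\qquad\xi_k=\frac{r_k}m-\frac12.$$

Among the long tall blocks, choose an initial segment, possibly empty, that maximizes $\sum(m\bar\Delta_k-K_k)$. Let $k_+$ be its last index, or the index of the regular block if it is empty. The sum over the segment is nonnegative. All partial sums starting just after $k_+$ are nonpositive. Since $\xi_k$ is nonnegative and decreasing, summation by parts gives $\sum\xi_k(m\bar\Delta_k-K_k)\le0$ over the remaining long tall blocks.

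For short tall blocks, use $\Delta_k\ge E_k/r_k$. The weights $1/r_k-2/m$ are nonnegative and increasing. The tail sums $\sum_{k>k'}E_k=V(z_{k'})$ are nonnegative by (13). Summation by parts gives $\sum E_k\le\frac m2\sum\Delta_k$ over these blocks. Altogether,
$$0\le V(z_{k_+})+\frac12\sum_{\text{tall }k\le k_+}K_k\le\frac m2\sum_{\text{tall}}\bar\Delta_k.$$

Apply the same argument to the wide blocks in reverse order. There $\sum_{k\le k'}E_k=-V(z\mid x,z_{k'})\ge0$, and we obtain a cut $k_-\le k_0$. Adding Lemma 4(i) for the regular block yields
$$V(z_{k_+})-V(z\mid x,z_{k_-})+\frac12\sum_{k_-<k\le k_+}K_k\le(1+\epsilon)\frac m2(\Delta-\Delta_0)+CD\ln L.\tag{14}$$

**Step 3: information between the cuts.** We claim that
$$V(x\mid z_{k_+})-V(x\mid z_{k_-})\le\sum_{k_-<k\le k_+}K_k+C(\Delta_0+D+N).\tag{15}$$
Put
$$\Sigma_+=\sum_{j=0}^2\tau^j\Sigma'\tau^{-j},\qquad\Sigma_-=\Big(\sum_{j=0}^2\tau^j\Sigma^{-1}\tau^{-j}\Big)^{-1}.$$
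These commute with $U$, and $\Sigma_-\preceq\Sigma\preceq\Sigma'\preceq\Sigma_+$.

The sum of the absolute logarithms of the eigenvalues of $\Sigma_1^{-1}\Sigma_2$ is a metric on positive definite matrices, by the Gelfand–Naimark theorem [23]. In this metric, both $\Sigma$ and $\tau\Sigma\tau^{-1}$ are within $C(\Delta_0+N)$ of $\Sigma'$. The function $\ln\det(I+\cdot)$ is subadditive on positive semidefinite matrices. It follows that
$$\ln\det(\Sigma_+\Sigma_-^{-1})\le C(\Delta_0+N).\tag{16}$$

*Upper part.* Consider the pencil $T_{k_+}/T_{k_0}\to T'_{k_+}/T'_{k_0}$, in orthonormal bases. Given $z_{k_+}$, let $\psi$ be the regression coefficient of $x$ on $z_{k_0}$. Given $z'_{k_+}$, let $\phi$ be that of $x'$ on $z'_{k_0}$.

The residual of the second regression has covariance $\Sigma'$. Conditioning it on $(z_{k_+},\tilde z_{k_+})$ gives
$$(\psi-\phi A)(\psi-\phi A)^*+(U\psi-\phi B)(U\psi-\phi B)^*\preceq\Sigma'.$$
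Thus $\|\Sigma_+^{-1/2}(\phi B-U\phi A)\|\le C$. For $\phi_\alpha=\Pi_\alpha\Sigma_+^{-1/2}\phi$, we get $\|\phi_\alpha F_\alpha\|\le C$. Also $\|\phi_\alpha\|\le e^L$, by the covariance assumptions. Hence
$$I+\phi_\alpha^*\phi_\alpha\preceq C(F_\alpha F_\alpha^*+e^{-2L})^{-1}.$$
Fischer's determinant inequality gives
$$V(x\mid z_{k_+})\le V(x'\mid z'_{k_+})\le\tfrac12\ln\det\Sigma_++\tfrac12\sum_\alpha\ln\det(I+\phi_\alpha^*\phi_\alpha).$$
By (11), the last term is at most $\sum_{k_0<k\le k_+}K_k+O(D)$.

*Lower part.* Consider the pencil $T_{k_0}/T_{k_-}\to T'_{k_0}/T'_{k_-}$, with norms conditioned on $x$ and $x'$. Given $z_{k_0}$, write $z_{k_-}=\chi x+{}$white noise, up to a known shift. Define $\chi'$ likewise from $z'$ and $x'$. Conditioning on $(z_{k_0},\tilde z_{k_0})$ gives
$$(A\chi-\chi')\Sigma(A\chi-\chi')^*+(B\chi-\chi'U)\Sigma(B\chi-\chi'U)^*\preceq I.$$
Thus $\chi_\alpha=\chi\Sigma_-^{1/2}\Pi_\alpha$ satisfies $\|F_\alpha\chi_\alpha\|\le C$.

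Moreover, $\operatorname{Cov}(x\mid z_{k_-})=(\Sigma^{-1}+\chi^*\chi)^{-1}\succeq I$. So $\|\chi\|\le1$ and $\|\chi_\alpha\|\le e^L$. Hence
$$I+\chi_\alpha\chi_\alpha^*\preceq C(F_\alpha^*F_\alpha+e^{-2L})^{-1}.$$
As before,
$$-V(x\mid z_{k_-})\le-\tfrac12\ln\det\Sigma_-+\sum_{k_-<k\le k_0}K_k+O(D).$$
Adding the two parts and using (16) proves (15).

**Step 4: conclusion.** The chain rule gives
$$f(T_{k_-})+f(T_{k_+})=2\big[V(z_{k_+})-V(z\mid x,z_{k_-})\big]+V(x\mid z_{k_+})-V(x\mid z_{k_-}).$$
Insert (14) and (15). For large $L$, the term $C\Delta_0$ is absorbed by $m\Delta_0$. So one of the two cuts satisfies the theorem. ∎

## VI. Converse: The Coefficient $\sqrt3/4$ Cannot Be Improved

Fix inputs as in (1), assume $g_1g_2g_3\ne0$, and put $R=\sum_iI(X_i;Y_i)$. All estimates below are uniform in the inputs.

Since $\ln n=o(\sqrt L)$, we can choose an integer $j$ with
$$\ln(nL)=o(j),\qquad j=o(\sqrt L).$$
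Put $M=\lceil nL^3\rceil$ and $J=N+M(j+1)$. Let $t$ be a power of two between $1000J^{10}$ and $2000J^{10}$. Then $\ln J$ and $\ln t$ are $o(j)$.

For independent vectors, we use $h(W+W')\ge h(W)$ and the inequality [17]
$$h(W+W'+W'')+h(W)\le h(W+W')+h(W+W'').\tag{17}$$
These have two consequences. Exchanging one fixed noise law, made of Gaussian or uniform terms, for another changes an entropy by $O(n)$. Multiplying an independent Gaussian summand by $a\ge1$ increases entropy by at most its dimension times $\ln a$.

### A. Side Information and Entropy Growth

A *signal* is a vector $X=(X_1,X_2,X_3)\in\mathbb R^N$ together with side information $(S_1,S_2,S_3)$, where the pairs $(X_i,S_i)$ are independent. Its entropy $h(X)$ is understood to be conditioned on the side information, and is assumed finite. In a sum of signals, the summands are independent and all their side information is retained.

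With $\tilde X$ an independent copy of $X$, define
$$\delta(X)=h(X+U\tilde X)-h(X)\ge0,\qquad\Phi(X)=\delta(X)-\frac2mh(X).$$
The first entropy in $\delta$ is the sum of the entropies of the three interference terms in (2).

Write $X|X+W$ for the signal $X$ with $X+W$ and the side information of $W$ also revealed. We have $h(X)+h(W)=h(X+W)+h(X|X+W)$. Apply the same identity to $X+U\tilde X$ and $W+U\tilde W$, and condition its last term further on $X+W$ and $\tilde X+\tilde W$. This gives the fibring inequality
$$\Phi(X+W)\le\Phi(W)+\Phi(X)-\Phi(X|X+W).\tag{18}$$

Let $X^0$ be the input vector plus noise uniform on a unit cube. Among signals obtained by adding side information to $X^0$, choose $X^1$ with $\Phi(X^1)\le\Phi(X^0)$ and with $\Phi(X^1)$ within $1/(t2^j)$ of the infimum. The infimum is finite, since $\delta\ge0$ and conditioning lowers $h$.

Let $Z$ be standard Gaussian, and put
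$$X^2=X^1+Z,\qquad b=h(X^0+Z)-h(X^2)\ge0.$$
Let $W_{i,s}$ be the sum over $0\le k\le i$ of $s\binom ik$ independent copies of $U^kX^2$.

**Lemma 5.** *For a suitable $C$, the number $\delta_*=\delta(X^0)-2b/m+Cn$ satisfies $\delta_*\ge\delta(X^2)+n$ and*
$$h(W_{j,t})-h(X^2)\le(1+o(1))j\delta_*.$$

*Proof.* By (18) and the choice of $X^1$, adding a copy of $X^1$ to any signal increases $\Phi$ by at most $1/(t2^j)$. The same holds for $U^kX^1$, since applying $U$ shifts $\Phi$ by a constant. By (18) again, adding an isotropic Gaussian of any variance increases $\Phi$ by at most its own $\delta$, which is $O(n)$.

Hence $\Phi(W)\le\Phi(X^0)+O(n)$ for every $W=W_{i,s}$ with $i\le j$ and $s\le t$. Writing $G(W)=h(W)-h(X^2)$, we obtain
$$\delta(W)\le\delta_*-n+\frac2mG(W).$$
Taking $W=W_{0,1}=X^2$ gives the first claim.

Passing from $W_{i,s}$ to $W_{i+1,s}$ increases $G$ by exactly $\delta(W_{i,s})$. By (17),
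$$h(W+\tilde W)\le2h(W+U\tilde W)-h(UW).$$
So doubling $s$ increases $G$ by at most $2\delta(W)+O(n)$. Make $\log_2t$ doublings and then $j$ steps in $i$. This gives
$$G(W_{j,t})\le(1+4/m)^{j+\log_2t}(j+C\ln t)\delta_*=(1+o(1))j\delta_*.\qquad∎$$

### B. Two Bounds on the Sum Rate

**Lemma 6.** *We have $2R\le3nL-\delta(X^0)+O(n)$. Moreover, for every independent nondegenerate Gaussian $\nu\in\mathbb R^N$,*
$$R\le b+\Lambda(\nu)+C\delta_*,\qquad\text{where }\ \Lambda(\nu)=2h(X^2+\nu)-h(X^2)-h(\nu).$$

*Proof.* Revealing the interference gives $R\le h(X^0)+O(n)$. The power constraint gives $R\le3nL-h(X^0+U\tilde X^0)+O(n)$. Their sum is the first claim.

For the second, put $I_i=X_{i+1}+uX_{i+2}$. Up to $O(n)$, $I(X_i;Y_i)$ equals $h(g_iX_i+I_i)-h(I_i)$ evaluated for $X^0+Z$. Revealing the interferers' side information can only increase this mutual information. Revealing user $i$'s side information lowers its first term by at most $I(S_i;X^0_i+Z_i)$, and these amounts sum to $b$. So, at a cost of $b+O(n)$, we may take $X=X^2$ for the rest of the proof.

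Let $\nu_i$ be an independent Gaussian whose covariance is that of block $i$ of $\nu$ given the earlier blocks. Then $h(\nu)=\sum h(\nu_i)$ and $h(X+\nu)\ge\sum h(X_i+\nu_i)$. Repeated use of (17) and Gaussian rescaling gives
$$\begin{aligned}
h(g_iX_i+I_i)&\le h(I_i+\nu_i)+h(X_i+\nu_i)-h(\nu_i)+O(n),\\
h(I_i+\nu_i)-h(I_i)&\le h(X_{i+1}+\nu_i)-h(X_{i+1}),\\
h(X_{i+1}+\nu_i)&\le h(X_i+uX_{i+1})+h(X_i+\nu_i)-h(X_i)+O(n).
\end{aligned}$$
Summing over $i$ gives $R\le b+\Lambda(\nu)+\delta(X^2)+O(n)$. Now use Lemma 5. ∎

### C. A Lattice Generated by Samples

Let $y$ be the difference of two copies of $X^1$ that are conditionally independent given the same side information. Then $|y|\le C\sqrt n\,e^L$.

Given vectors $y_1,\dots,y_M$, define a Gaussian model at each level $0\le i\le j$. Let $z^{(i)}$ have independent entries $z_{a,k}$ of variance $J^6\binom ik$, for $1\le a\le M$ and $0\le k\le i$. Put
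$$x^{(i)}=\sum_{a,k}z_{a,k}U^ky_a+\nu^{(i)},\qquad\nu^{(i)}\sim\mathcal N\big(0,J^6(1+u^2)^iI\big).$$
Level $i+1$ is obtained from two independent copies of level $i$ by forming $x+U\tilde x$ and $z_{a,k}+\tilde z_{a,k-1}$.

For $\theta>0$ and an independent $\nu\sim\mathcal N(0,\Omega)$, put
$$\mathsf E_i(\theta,\Omega)=\min_{T\text{ rational}}V\big(\theta x^{(i)}+\nu,\ \theta z^{(i)}/T\big).$$
The minimum exists because a Euclidean lattice has only finitely many sublattices of bounded covolume.

**Lemma 7.** *There are $y_1,\dots,y_M$ in the support of $y$ such that, for all $i\le j$, $\theta\in\{1,1/L\}$ and $0\preceq\Omega\preceq e^{3L}I$,*
$$\mathsf E_i(1,0)\le h(W_{j,t})+\ln4,\qquad h(X^2+\nu)\le\mathsf E_i(\theta,\Omega)+O(n\ln J).$$

*Proof.* **Bohr sets.** Define
$$\Psi_i(\xi)=\sum_{a,k}\binom ik[\![\xi\cdot U^ky_a]\!]^2+(1+u^2)^i|\xi|^2,$$
$$\mathcal B(\varrho)=\{\xi\in\mathbb R^N:\theta^2J^6\Psi_i(\xi)+\xi^{\mathsf T}\Omega\xi\le\varrho^2\}.$$
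We first show that
$$\operatorname{vol}\mathcal B\big(\tfrac1{4J}\big)\le e^{-\mathsf E_i(\theta,\Omega)}\le\operatorname{vol}\mathcal B(J).\tag{19}$$

Consider the quadratic form $q(\xi,\mathbf k)=\operatorname{Var}\big(\xi\cdot(\theta x^{(i)}+\nu)-\mathbf k\cdot\theta z^{(i)}\big)$, for integer vectors $\mathbf k$. If $\varrho\le J$, each $\xi$ has at most one $\mathbf k$ with $q\le\varrho^2$. Thus $\operatorname{vol}\mathcal B(\varrho)$ is the measure of $\{q\le\varrho^2\}$, with Lebesgue measure in $\xi$ and counting measure in $\mathbf k$.

Let $\mathcal W$ be the integer lattice of $T^\perp$, and put $s=N+\operatorname{rank}\mathcal W\le J$. The real ellipsoid $\{q\le\varrho^2\}$ in $\mathbb R^N\times T^\perp$ has volume $\omega_s\varrho^se^{-V_T}$. Here $\omega_s$ is the volume of the unit ball, and $V_T$ is the quantity being minimized.

Some translate of the ellipsoid of radius $J/2$ meets $\mathbb R^N\times\mathcal W$ in measure at least its volume, which is at least $e^{-V_T}$. Subtracting one point of this intersection proves the right inequality in (19).

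For the left inequality, take $T^\perp$ to be the span of the $\mathbf k$ that occur at radius $\varrho=1/(4J)$. Choose points of the ellipsoid whose $\mathbf k$ form a basis of this span. Their parallelepiped contains a lift of a fundamental domain of $\mathcal W$. Adding this lift to our set gives a set of volume $\operatorname{vol}\mathcal B(\varrho)$ inside the ellipsoid of radius $(J+1)\varrho\le\frac12$. Since $\omega_s\le2^s$, the left inequality follows.

Now draw the $y_a$ as independent samples of $y$, and put $\psi(\xi)=E[\![\xi\cdot y]\!]^2$.

**First inequality.** The squared modulus of the conditional characteristic function of $X^1$, averaged over the side information, is $E\cos(2\pi\xi\cdot y)\le1-8\psi(\xi)$. Put
$$\bar\Psi(\xi)=\sum_k\binom jk\psi\big((U^k)^{\mathsf T}\xi\big)+(1+u^2)^j|\xi|^2.$$
Shannon entropy dominates Rényi entropy of order two. With Plancherel's and Jensen's inequalities, this gives
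$$e^{-h(W_{j,t})}\le\int e^{-8t\bar\Psi(\xi)}\,d\xi.$$
We have $h(W_{j,t})\le CnL$, while the region $t\bar\Psi>nL^2$ contributes at most $e^{-4nL^2}$. Hence $\Xi=\{t\bar\Psi\le nL^2\}$ has volume at least $\frac12e^{-h(W_{j,t})}$.

For $\xi\in\Xi$, we have $E[J^6\Psi_j(\xi)]\le J^6MnL^2/t\le1/(1000J^2)$. By Markov's inequality and Fubini's theorem, with probability at least $0.9$, half of $\Xi$ satisfies $J^6\Psi_j\le1/(4J)^2$. Since $\Psi_i\le\Psi_j$, (19) gives the first inequality for all $i$.

**Second inequality.** With probability at least $0.9$, for all $|\xi|\le1$,
$$\frac1M\sum_a[\![\xi\cdot y_a]\!]^2\le\frac1L\quad\Longrightarrow\quad\psi(\xi)\le\frac4L.\tag{20}$$
To see this, take an $e^{-3L}$-net of the unit ball, of size $e^{O(nL)}$. At a net point with $\psi\ge3/L$, Chernoff's bound shows that the empirical mean is at most $2/L$ with probability at most $e^{-cM/L}$. The functions involved are $e^{2L}$-Lipschitz, so a union bound proves (20).

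Fix samples for which both events hold, and put $\mathcal B=\mathcal B(J)$. For $\xi\in\mathcal B$, we have $|\xi|\le1/J$, $\psi(\xi)\le4/L$ and $\xi^{\mathsf T}\Omega\xi\le J^2$. Therefore $Y=y+Z+\nu/J^2$ satisfies
$$E\cos(2\pi\xi\cdot Y)\ge1-C/L\qquad(\xi\in\mathcal B).$$

Let $\varphi(w)$ be the average of $\cos(2\pi\xi\cdot w)$ over $\xi\in\mathcal B$. Then $Y$ lies in $\{\varphi\ge\frac12\}$ except with probability $O(1/L)$. By Plancherel, this set has volume at most $4/\operatorname{vol}\mathcal B$. The exceptional event contributes $O(n)$ to $h(Y)$, because $E|Y|^2\le e^{O(L)}$. As $\operatorname{vol}\mathcal B\le1$, we obtain
$$h(Y)\le-\ln\operatorname{vol}\mathcal B+O(n).$$
Finally, conditioning and Gaussian rescaling give $h(X^2+\nu)\le h(Y)+2N\ln J$. Apply (19). ∎

### D. Proof of Theorem 1(b)

Put $\mathsf G=h(W_{j,t})-h(X^2)+Cn\ln J$, with $C$ large, and write $\mathsf E_i=\mathsf E_i(1,0)$. By Lemma 5, $\mathsf G\le(1+o(1))j\delta_*$. By Lemma 7,
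$$\mathsf E_j-\mathsf E_0\le\mathsf G,\qquad\mathsf E_i-\mathsf E_i(1/L,0)\le\mathsf G,\qquad\mathsf E_i-h(X^2)\le\mathsf G.\tag{21}$$
Choose $i<j$ with $\mathsf E_{i+1}-\mathsf E_i\le\mathsf G/j$.

At each level, let $T_i$ be a minimizer of largest dimension in the definition of $\mathsf E_i$. Equivalently, $T_i$ maximizes $\deg T$, the negative log-covolume of the integer lattice of $T$ in the norm defined by $\operatorname{Cov}(z^{(i)}\mid x^{(i)})$.

Let $A$ and $B$ be the two coordinate embeddings from level $i$ to level $i+1$. They do not increase these norms, since further conditioning decreases covariance. The induced isomorphism
$$T_i/(T_i\cap A^{-1}T_{i+1})\longrightarrow(AT_i+T_{i+1})/T_{i+1}$$
does not increase norms and carries lattice into lattice. Hence
$$\deg(AT_i+T_{i+1})-\deg T_{i+1}\ge\deg T_i-\deg(T_i\cap A^{-1}T_{i+1})\ge0.$$
By the choice of $T_{i+1}$, we have $AT_i\subseteq T_{i+1}$. Likewise $BT_i\subseteq T_{i+1}$.

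We can therefore apply Theorem 2 to
$$(x,z)=(x^{(i)},z^{(i)}/T_i),\qquad(x',z')=(x^{(i+1)},z^{(i+1)}/T_{i+1}).$$
Its hypotheses hold for the following reasons.

- The covariance conditions hold with $L$ replaced by $L+O(j)=(1+o(1))L$.
- The first condition in (13) holds because $z/T$ is an integer linear image of a vector with covariance at least $I$.
- The second condition in (13) is the minimality of $T_i$.

Here $\Delta=\mathsf E_{i+1}-\mathsf E_i\le\mathsf G/j$. Using $T_i$ in the minimum at scale $1/L$ gives $\mathsf E_i(1/L,0)\le\mathsf E_i-(N+D)\ln L$. So $(N+D)\ln L\le\mathsf G$ by (21). Since $j=o(m)$, Theorem 2 supplies $T$ with
$$f(T)\le(1+\epsilon+o(1))\frac m2\delta_*.$$

Let $\nu$ be Gaussian with covariance $\operatorname{Cov}(x\mid z/T)$. Lemma 7 gives
$$h(X^2+\nu)\le V(z/T)+V(\nu)+O(n\ln J).$$
Also, $h(X^2)\ge V(x,z)-\mathsf G$ by (21), and $V(x,z/T)=V(z/T)+V(\nu)$. It follows that $\Lambda(\nu)\le f(T)+O(\mathsf G)$. For large $L$, Lemma 6 now gives
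$$R\le(1+2\epsilon)\Big(b+\frac m2\delta_*\Big)=(1+2\epsilon)\frac m2\big(\delta(X^0)+Cn\big).$$

Substitute this lower bound on $\delta(X^0)$ into $2R\le3nL-\delta(X^0)+O(n)$. Since $3L/(2m)=m/4$, we obtain
$$\frac Rn\le\frac32L-\frac m{4(1+2\epsilon)}+O(1).$$
As $\epsilon$ is arbitrary and $m/4=\frac{\sqrt3}4\sqrt{\ln P}$, the proof is complete. ∎

## VII. Conclusion

For almost every three-user Gaussian interference channel, real interference alignment loses exactly $(\frac{\sqrt3}4+o(1))\sqrt{\ln P}$ nats relative to the DOF prediction. Scalar constellations with binomial variances attain this value. No input distribution improves on it in any dimension up to $\exp(o(\sqrt{\ln P}))$.

Whether longer codes can do better remains open. Theorem 2 has no restriction on the dimension, but the sampling argument of Lemma 7 loses $O(\ln(nL))$ in logarithmic scale. A version of that argument without this loss would extend the formula to the sum capacity.

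## References

[1] A. S. Motahari, S. Oveis Gharan and A. K. Khandani, "Real interference alignment with real numbers," arXiv:0908.1208, 2009.

[2] R. Etkin, D. Tse and H. Wang, "Gaussian interference channel capacity to within one bit," *IEEE Trans. Inf. Theory*, vol. 54, 2008.

[3] M. A. Maddah-Ali, A. S. Motahari and A. K. Khandani, "Communication over MIMO X channels: Interference alignment, decomposition, and performance analysis," *IEEE Trans. Inf. Theory*, vol. 54, 2008.

[4] V. R. Cadambe and S. A. Jafar, "Interference alignment and degrees of freedom of the K-user interference channel," *IEEE Trans. Inf. Theory*, vol. 54, 2008.

[5] R. Etkin and E. Ordentlich, "The degrees-of-freedom of the K-user Gaussian interference channel is discontinuous at rational channel coefficients," *IEEE Trans. Inf. Theory*, vol. 55, 2009.

[6] A. S. Motahari, S. Oveis-Gharan, M. A. Maddah-Ali and A. K. Khandani, "Real interference alignment: Exploiting the potential of single antenna systems," *IEEE Trans. Inf. Theory*, vol. 60, 2014.

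[7] Y. Wu, S. Shamai and S. Verdú, "Information dimension and the degrees of freedom of the interference channel," *IEEE Trans. Inf. Theory*, vol. 61, 2015.

[8] D. Stotz and H. Bölcskei, "Characterizing degrees of freedom through additive combinatorics," *IEEE Trans. Inf. Theory*, vol. 62, 2016.

[9] U. Niesen and M. A. Maddah-Ali, "Interference alignment: From degrees of freedom to constant-gap capacity approximations," *IEEE Trans. Inf. Theory*, vol. 59, 2013.

[10] O. Ordentlich, U. Erez and B. Nazer, "The approximate sum capacity of the symmetric Gaussian K-user interference channel," *IEEE Trans. Inf. Theory*, vol. 60, 2014.

[11] G. Bresler and D. Tse, "3 user interference channel: Degrees of freedom as a function of channel diversity," *Proc. Allerton Conf.*, 2009.

[12] C. T. Li and A. Özgür, "Channel diversity needed for vector space interference alignment," *IEEE Trans. Inf. Theory*, vol. 62, 2016.

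[13] D. Conlon and J. Lim, "Sums of transcendental dilates," arXiv:2212.10128.

[14] R. Ahlswede, "Multi-way communication channels," *Proc. 2nd Int. Symp. Inf. Theory*, 1971.

[15] G. Petridis, "New proofs of Plünnecke-type estimates for product sets in groups," *Combinatorica*, vol. 32, 2012.

[16] B. Green, F. Manners and T. Tao, "Sumsets and entropy revisited," arXiv:2306.13403.

[17] I. Kontoyiannis and M. Madiman, "Sumset and inverse sumset inequalities for differential entropy and mutual information," *IEEE Trans. Inf. Theory*, vol. 60, 2014.

[18] B. Green and I. Z. Ruzsa, "Freiman's theorem in an arbitrary abelian group," *J. London Math. Soc.*, vol. 75, 2007.

[19] V. G. Sprindžuk, *Mahler's Problem in Metric Number Theory*. AMS, 1969.

[20] A. Smith, "Algebraic integers with conjugates in a prescribed distribution," arXiv:2111.12660.

[21] F. R. Gantmacher, *The Theory of Matrices*, vol. 2, ch. XII. Chelsea, 1959.

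[22] D. Grayson, "Reduction theory using semistability," *Comment. Math. Helv.*, vol. 59, 1984.

[23] R. Bhatia, *Matrix Analysis*. Springer, 1997.

[24] L. Welch, "Lower bounds on the maximum cross correlation of signals," *IEEE Trans. Inf. Theory*, vol. 20, 1974.
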